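\documentclass[12pt]{amsart}
\usepackage{a4wide, amssymb, times}
\usepackage[colorlinks, citecolor=black, linkcolor=black, urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathcal{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}

\begin{document}

\title[Uniformly bounded orthonormal systems]{Uniformly bounded orthonormal
systems from Bernstein's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Marzo and Ortega-Cerd\`a: for every
$\varepsilon>0$, the spaces of polynomials of degree at most $k$ on a sphere
contain orthonormal systems, bounded independently of $k$, that span a
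proportion at least $1-\varepsilon$ of the dimension. The proof covers both of
their settings, compact two-point homogeneous manifolds and positive line
bundles over compact K\"ahler manifolds. It uses Bernstein's inequality and the
parallelogram law, and it gives the bound $C\varepsilon^{-1/2}$.
\end{abstract}

\keywords{Bounded polynomials, Bernstein's inequality, extreme points}

\maketitle

\section{Introduction}

Ryll and Wojtaszczyk showed in \cite{RW83} that in every degree there is a
homogeneous holomorphic polynomial whose $L^2$ and $L^\infty$ norms on the unit
sphere of $\C^m$ are comparable, with constants independent of the degree.
Rudin asked for a whole orthonormal basis of such polynomials, and Bourgain
found one for $m=2$ in \cite{Bou85} and for $m=3$ in \cite{Bou16}.

The question makes sense for the spaces $H^0(M,L^k)$ of holomorphic sections of
the powers of any positive line bundle $L$ over a compact K\"ahler manifold $M$.
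Shiffman \cite{Shi15} obtained uniformly bounded orthonormal systems spanning a
fixed positive proportion of the dimension. In \cite{MOC15}, Marzo and
Ortega-Cerd\`a raised this proportion to $1-\varepsilon$, and they proved the
same for sums of eigenfunctions of the Laplacian on compact two-point
homogeneous manifolds. They use the interpolation properties of Fekete points
to get a Riesz sequence of localized kernels, control its orthonormalization
with Jaffard's theorem on matrices with off-diagonal decay, and mix the
resulting functions with a Fourier matrix.

Complete bounded bases have recently been found in the model cases. Rudin's
problem was solved in \cite{GFR26} and \cite{WZZ26} by means of quadratic
exponential sums. Spherical harmonics on $\Sph^m$, $m\ge3$, are treated in
\cite{HWZZ26}, and polynomials of degree at most $k$ on every sphere are treated
in \cite{DR26}, with Gaussian beams. Where they apply these theorems are
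stronger than those of \cite{MOC15}, but they do not cover a general positive
line bundle or a general two-point homogeneous manifold.

Our purpose is to prove the theorems of \cite{MOC15} by an elementary argument,
with no Fekete points, kernel estimates or Gram matrices. The idea is that
\emph{every} subspace of proportional dimension contains a function with
comparable $L^2$ and $L^\infty$ norms, so that the orthonormal functions can be
chosen one at a time. To find such a function we maximize the $L^2$ norm among
the elements of the subspace that are bounded by $1$ on a net. The maximizer has
modulus $1$ at as many points of the net as the subspace has dimensions.
Bernstein's inequality keeps its modulus below $2$ everywhere and above $1/2$
near those points.

The ingredients are classical. That a $d$-dimensional subspace of
$\ell_\infty^N$ contains a nonzero vector attaining its norm at $d$ coordinates
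is a lemma usually attributed to Milman \cite{Mil70}, see also \cite{CFPTT09}.
Discretizing the uniform norm with Bernstein's inequality is a standard device.
For trigonometric polynomials, elements with comparable norms in subspaces of
proportional dimension are known to exist by volume estimates that go back to
Kashin \cite{Kas80}, see \cite[Chap.~3]{Tem18}, and \cite{Kus15} has related
results on homogeneous manifolds. Our contribution is the observation that
Milman's lemma and Bernstein's inequality are enough for the theorems of
\cite{MOC15}. We include the proofs of both. Apart from basic differential
geometry, we quote only the order of growth of the dimensions of the spaces.

\section{Main results}

Manifolds are connected and without boundary, and all metrics are smooth. We
write $d$ for the geodesic distance, $V$ for the volume and $\|\cdot\|_p$ for
the norm in $L^p(M,dV)$. We begin with the complex case.

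\begin{theorem}\label{thm-complex}
Let $L$ be a positively curved Hermitian holomorphic line bundle on a compact
K\"ahler manifold $M$. There is a constant $C$ such that, for all $k\ge1$ and
$0<\varepsilon<1$, the space $H^0(M,L^k)$ contains at least
$(1-\varepsilon)\dim H^0(M,L^k)$ orthonormal sections $s_j$ with
$\|s_j\|_\infty\le C\varepsilon^{-1/2}$.
\end{theorem}

A homogeneous polynomial $p$ of degree $k$ in $\C^m$ is the same thing as a
holomorphic section of $\mathcal O(k)\to\C\mathbb P^{m-1}$. Its Fubini--Study
norm at $[z]$ is $|p(z)|$ when $|z|=1$, and the surface measure of the sphere
projects to a multiple of the volume. So we have the following special case.

\begin{corollary}
Let $H_k$ be the space of homogeneous holomorphic polynomials of degree $k$ in
$\C^m$. For $0<\varepsilon<1$ there are at least $(1-\varepsilon)\dim H_k$
elements of $H_k$ that are orthonormal in $L^2(\Sph^{2m-1})$ and bounded on
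$\Sph^{2m-1}$ by $C_m\varepsilon^{-1/2}$.
\end{corollary}

For the real case, let $E_\lambda$ be the span of the eigenfunctions of
$-\Delta$ on $M$ with eigenvalue at most $\lambda$. On $\Sph^m$, the polynomials
of degree at most $k$ form the space $E_{k(k+m-1)}$. We need only that $M$ be
homogeneous, that is, that its isometry group be transitive. This includes all
two-point homogeneous manifolds.

\begin{theorem}\label{thm-real}
Let $M$ be a compact homogeneous Riemannian manifold. There is a constant $C$
such that, for all $\lambda\ge1$ and $0<\varepsilon<1$, the space $E_\lambda$
contains at least $(1-\varepsilon)\dim E_\lambda$ real-valued orthonormal
functions $s_j$ with $\|s_j\|_\infty\le C\varepsilon^{-1/2}$.
\end{theorem}

We prove the two theorems together. Let $M$ be any compact Riemannian manifold,
of real dimension $\nu$. Let $F$ be a finite-dimensional space, either a real
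vector space of continuous real functions on $M$ or a complex vector space of
continuous sections of a Hermitian line bundle. In both cases, vanishing at a
given point is one linear condition.

\begin{definition}
The space $F$ satisfies Bernstein's inequality with constant $R\ge1$ if
\begin{equation}\label{bernstein}
\bigl||f(x)|-|f(y)|\bigr|\le R\,d(x,y)\,\|f\|_\infty,
\qquad f\in F,\quad x,y\in M.
\end{equation}
\end{definition}

This property passes to subspaces, with the same constant. The next lemma is
the main step of the proof.

\begin{lemma}\label{lemma-flat}
If $F\ne\{0\}$ satisfies \eqref{bernstein}, then there is $s\in F$ with
\[
\|s\|_2=1,\qquad \|s\|_\infty^2\le A\,\frac{R^\nu}{\dim F},
\]
where $A$ depends only on $M$.
\end{lemma}

\begin{proof}
Let $\Z\subset M$ be a maximal set of points at mutual distances at least
$1/(2R)$. It is finite, and every point of $M$ is within $1/(2R)$ of it. By
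\eqref{bernstein} we have $\|f\|_\infty\le\max_\Z|f|+\frac12\|f\|_\infty$ for
all $f\in F$. Hence every element of
\[
K=\{f\in F:\ |f(z)|\le1\ \text{for all } z\in\Z\}
\]
satisfies $\|f\|_\infty\le2$, and $K$ is compact. Choose $f\in K$ with the
largest $L^2$ norm and put $\Z_1=\{z\in\Z:|f(z)|=1\}$.

We claim that $\#\Z_1\ge\dim F$. Otherwise some nonzero $g\in F$ vanishes on
$\Z_1$. Since $|f|<1$ on the finite set $\Z\setminus\Z_1$, both $f+tg$ and
$f-tg$ belong to $K$ for small $t>0$. This contradicts the choice of $f$,
because
\[
\|f+tg\|_2^2+\|f-tg\|_2^2=2\|f\|_2^2+2t^2\|g\|_2^2>2\|f\|_2^2.
\]

The open balls of radius $1/(4R)$ centered at the points of $\Z_1$ are disjoint.
On each of them $|f|\ge1-\frac14\|f\|_\infty\ge\frac12$, by \eqref{bernstein}.
As $M$ is compact, there is $c>0$ such that every ball of radius $r\le1$ has
volume at least $cr^\nu$. Therefore
\[
\|f\|_2^2\ge\frac c4\,(4R)^{-\nu}\dim F,
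\]
and $s=f/\|f\|_2$ has the required bound with $A=4^{\nu+2}/c$.
\end{proof}

It is well known that our spaces satisfy Bernstein's inequality. For polynomials
on the sphere it is the classical inequality on each great circle. For
homogeneous manifolds one uses instead one-parameter groups of isometries, as in
\cite{Pes08}, and for holomorphic sections it is Cauchy's estimate. Here are the
details.

\begin{proposition}\label{prop-bernstein}
The spaces $E_\lambda$ of Theorem~\ref{thm-real} satisfy \eqref{bernstein} with
$R=C\sqrt\lambda$, and the spaces $H^0(M,L^k)$ of Theorem~\ref{thm-complex}
satisfy it with $R=C\sqrt k$, where $C\ge1$ is independent of $\lambda$ and $k$.
\end{proposition}

\begin{proof}
We start with $E_\lambda$, where we allow complex coefficients. The isometries
of $M$ form a Lie group that acts smoothly and transitively. So we can fix a
point $o$ and Killing fields whose values at $o$ are an orthonormal basis of
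$T_oM$. Let $X$ be one of them, let $\Phi_t$ be its flow and let $a=\max_M|X|$.
The maps $f\mapsto f\circ\Phi_t$ form a unitary group on $E_\lambda$. Hence
$E_\lambda$ has a basis of functions $g$ such that $g\circ\Phi_t=e^{i\tau t}g$
for some real $\tau=\tau(g)$, and
\[
|\tau|\,\|g\|_2=\|Xg\|_2\le a\|\nabla g\|_2
=a\langle-\Delta g,g\rangle^{1/2}\le a\sqrt\lambda\,\|g\|_2.
\]
Thus, for $f\in E_\lambda$, the function $u(t)=f(\Phi_t(o))$ is a linear
combination of exponentials $e^{i\tau t}$ with $|\tau|\le\sigma=a\sqrt\lambda$.
Fix a Schwartz function $\psi$ with $\int_\R\psi(t)e^{i\xi t}\,dt=i\xi$ for
$|\xi|\le1$. Checking on each exponential, we see that
\[
Xf(o)=u'(0)=\sigma\int_\R\psi(t)\,u(t/\sigma)\,dt,
\]
so $|Xf(o)|\le a\|\psi\|_{L^1(\R)}\sqrt\lambda\,\|f\|_\infty$. It follows that
$|\nabla f(o)|\le C\sqrt\lambda\,\|f\|_\infty$. Since $E_\lambda$ is invariant
under isometries, the same bound holds at every point, and this gives
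\eqref{bernstein}.

We turn to $H^0(M,L^k)$. Around $x\in M$ take holomorphic coordinates $z$,
centered at $x$ and ranging over the unit ball, and a holomorphic frame $\theta$
of $L$, with $|\theta|=e^{-\varphi}$. By compactness these can be obtained from
finitely many charts and frames by translations and a fixed dilation. Then the
Riemannian and Euclidean metrics are comparable and the second derivatives of
$\varphi$ are bounded, uniformly in $x$. The first-order Taylor polynomial of
$\varphi$ at $0$ is the real part of a holomorphic affine function $p$. After
replacing $\theta$ by $e^p\theta$ we therefore have $|\varphi(z)|\le b|z|^2$,
with $b$ independent of $x$.

Write $f\in H^0(M,L^k)$ as $f=u\,\theta^{\otimes k}$, so that $u$ is holomorphic
and $|f|=|u|e^{-k\varphi}$. On the ball $|z|<k^{-1/2}$ we have
$|u|\le e^b\|f\|_\infty$, and Cauchy's estimate gives
$|du(0)|\le e^b\sqrt k\,\|f\|_\infty$. Since $\varphi$ vanishes to second order
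at $0$,
\[
\limsup_{y\to x}\frac{\bigl||f(y)|-|f(x)|\bigr|}{d(x,y)}
\le C\sqrt k\,\|f\|_\infty .
\]
The function $|f|$ is locally Lipschitz, so we obtain \eqref{bernstein} by
integrating along a minimizing geodesic.
\end{proof}

We can now choose the orthonormal systems.

\begin{proof}[Proof of Theorems \ref{thm-complex} and \ref{thm-real}]
Let $E$ be either $H^0(M,L^k)$ or the space of real-valued functions in
$E_\lambda$. Let $n=\dim E$, which we may assume to be positive, and let $R$ be
given by Proposition~\ref{prop-bernstein}. By Weyl's law,
$\lambda^{-\nu/2}\dim E_\lambda$ has a positive limit as $\lambda\to\infty$, see
\cite{Hor68}. By the Riemann--Roch and Kodaira vanishing theorems,
$k^{-\nu/2}\dim H^0(M,L^k)$ has a positive limit as $k\to\infty$, see
\cite[Chap.~1]{MM07}. So in both cases
\[
R^\nu\le Bn,
\]
with $B$ independent of $\lambda$ and $k$. (Bounded values of $\lambda$ and $k$
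are covered by enlarging $B$.)

For $j=1,\dots,n$ in turn, let $s_j$ be the element given by
Lemma~\ref{lemma-flat} when $F$ is the orthogonal complement of
$s_1,\dots,s_{j-1}$ in $E$. The $s_j$ are orthonormal and, since
$\dim F=n-j+1$,
\begin{equation}\label{profile}
\|s_j\|_\infty^2\le AB\,\frac{n}{n-j+1}.
\end{equation}
If $j\le\lceil(1-\varepsilon)n\rceil$, then $n-j+1>\varepsilon n$, and so
$\|s_j\|_\infty\le(AB/\varepsilon)^{1/2}$.
\end{proof}

We observe that the basis $s_1,\dots,s_n$ does not depend on $\varepsilon$. The
estimate \eqref{profile} is not uniform for its last elements, so, as in
\cite{MOC15}, we do not get a complete bounded basis. Finally, homogeneity was
used only to prove that $\|\nabla f\|_\infty\le C\sqrt\lambda\,\|f\|_\infty$ for
$f\in E_\lambda$. This inequality is known, with a less elementary proof, on
every compact Riemannian manifold, see \cite{FM10,IO22}. Hence
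Theorem~\ref{thm-real} holds on all of them.

\end{document}
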